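# A Short Proof of Stability for Piecewise Deterministic Metapopulation Processes on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Montagnon's stability theorems for metapopulations with deterministic growth inside patches and random transfers between them. Multiplicative and unitary transfers are treated together, by two one-dimensional estimates followed by Harris' theorem. The conclusion is stronger than the original one: convergence is exponentially fast, and the weight $e^{\eta\sqrt{|x|}}$ becomes $e^{\eta|x|}$. The unitary theorem is obtained in full. The multiplicative theorem and the general criterion behind it are false as printed; we give counterexamples and prove corrected statements.

**Keywords:** metapopulations, piecewise deterministic Markov processes, drift conditions, small sets, exponential ergodicity

## 1. Introduction

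A metapopulation is a population spread over patches that exchange individuals. With cattle trade in mind, Montagnon [8] introduced a model in which each patch grows or shrinks deterministically, while transfers occur at random times along the edges of a directed graph. It is a piecewise deterministic Markov process in the sense of Davis [3], and its stability problem resembles that of queueing networks [2].

Two examples illustrate the theory. In both, the graph is strongly connected and the population $x_i$ of patch $i$ changes at constant speed $c_i$, except that it stops decreasing at zero. In the *multiplicative* example, each edge carries a uniform fraction of the population of its origin, at a constant rate. In the *unitary* example, an edge leaving $i$ carries the amount $1\wedge x_i$, at a rate tending to infinity with $x_i$. The main results of [8], Theorems 2 and 5, concern two classes of models containing these examples. In the examples they give ergodicity when $\sum_i c_i<0$.

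The proof in [8], the only one we know of, uses the Meyn–Tweedie theory [7]. It compares excursions with a random walk to estimate return times. It then proves petiteness by a multidimensional change of variables, with Jacobian estimates, and constructs an irreducible skeleton. The hypotheses of each stage are checked separately for the two classes.

We replace these stages by two observations.

1. *An edge rarely leads from a large patch to a small one.* One test function of one coordinate shows this for both classes. It follows that a large total population decreases in mean over a fixed time.
2. *A patch can forget its initial population by using one outgoing edge.* Doing this patch by patch, towards the sinks, gives a minorization at a fixed time.

Harris' theorem then applies directly. No return time, Jacobian or separate irreducibility argument is needed.

Several ingredients are borrowed. Following the total population, routing transfers along shortest paths to the sinks, and emptying a patch by repeated unit transfers all come from [8]. Measuring drift over a long time interval is standard in queueing theory [2], and exponentiating a negative drift is classical [6]. The use of a last jump to forget the initial state has a precedent in the coupling of TCP processes [1].

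Some statements of [8] need correction. The multiplicative theorem must exclude transfers of a whole patch, as its proof in [8] does. Its growth condition must also be changed when the graph is not strongly connected. The general criterion, Theorem 9 of [8], contains a factor that must be removed. Appendix A gives a counterexample for each point. All references to [8] are to its arXiv text.

Section 2 recalls the model and Section 3 states the two stability theorems. Section 4 reduces them to criteria for boundedness, petiteness and ergodicity. The proofs are in Section 5. Throughout, $|x|=\sum_i x_i$ for $x\in\mathbb R_+^n$.

## 2. The piecewise deterministic metapopulation model

The process $X$ takes values in $\mathbb R_+^n$. Between jumps it follows a bounded measurable vector field $\phi$, whose flow $\Phi$ on $\mathbb R_+^n$ is assumed to exist and be unique. For $i\ne j$, a *transfer* from $i$ to $j$ occurs at a measurable, locally bounded rate $\theta_{ij}(x)$. It moves from $i$ to $j$ an amount drawn from a probability kernel $\mu_{ij}(x,\cdot)$ on $[0,x_i]$. Transfers of size zero are allowed.

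Transfers conserve the total population, so under $\mathbb P_x$
$$
|X(t)|=|x|+\int_0^t\sum_i\phi_i(X(s))\,ds. \tag{1}
$$
The rates are therefore bounded on bounded time intervals, and $X$ is a non-explosive strong Markov process [3]. We write $P_t$ for its semigroup.

We call $X$ *positive Harris recurrent* if it has an invariant probability $\pi$ and, from every starting point, almost surely spends infinite time in each set of positive $\pi$-measure. Our goal is the following property.

**(E)** *$X$ is positive Harris recurrent, and there are $\eta,\lambda,C>0$ such that $F(x)=e^{\eta|x|}$ satisfies $\pi(F)<\infty$ and*
$$
\sup_{|g|\le F}|P_tg(x)-\pi(g)|\le Ce^{-\lambda t}F(x)\qquad(x\in\mathbb R_+^n,\ t\ge0).
$$

The conclusion in [8] is positive Harris recurrence and convergence to zero of the same supremum over $|g|\le e^{\eta\sqrt{|\cdot|}}$. It follows from (E), since $\sqrt y\le1+y$.

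## 3. Stability of multiplicative and unitary models

### 3.1. Common assumptions

The patches are divided into *sources*, *neutral patches* and *sinks*, with at least one source and one sink. They are the vertices of a directed graph $\mathcal G$.

**Assumption 1 (growth).** Each $\phi_i$ depends only on $x_i$. It is continuous and positive for a source, zero for a neutral patch, and nonpositive for a sink. For every $L$ there is $t$ such that $\Phi_j(y,t)=0$ for all sinks $j$ and all $y\le L$.

**Assumption 2 (graph).** Each sink is reachable from all patches, and each neutral patch is reachable from at least one source.

Let $K$ be the set of patches reachable from all patches. It contains the sinks, and it contains every patch exactly when $\mathcal G$ is strongly connected. Our stability condition is
$$
\limsup_{\min_{j\in K}x_j\to\infty}\ \sum_{i=1}^n\phi_i(x_i)<0. \tag{2}
$$

### 3.2. Multiplicative models

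**Definition 1.** The model is *multiplicative* if Assumptions 1 and 2 hold and:

- all rates are at most a constant $\overline\theta$, and the rates on edges are at least a constant $\underline\theta>0$;
- a transfer from $i$ to $j$ leaves the amount $W_{ij}x_i$ at $i$, where the *factor* $W_{ij}$ is drawn independently from a fixed law on $(0,1]$;
- for each edge, this law dominates a positive multiple of Lebesgue measure on some interval $[u,v]$ with $0<u<v<1$.

This covers the multiplicative models of [8] in which a transfer almost surely does not move the whole patch.

**Theorem 2.** *A multiplicative model satisfying (2) has property (E).*

Theorem 2 of [8] takes the minimum in (2) over all patches. The two conditions coincide if $\mathcal G$ is strongly connected. They also coincide if $\sup\phi_i=\limsup_{y\to\infty}\phi_i(y)$ for each source outside $K$, as with constant growth. On *every* graph that satisfies Assumption 2 and is not strongly connected, the printed statement has a counterexample (Appendix A).

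### 3.3. Unitary models

**Definition 3.** The model is *unitary* if Assumptions 1 and 2 hold and there are a constant $\alpha$ and a nondecreasing function $\Theta:\mathbb R_+\to(0,\infty)$ tending to infinity such that:

- for all $i\ne j$, $\theta_{ij}(x)\le\alpha\Theta(x_i)$ and transfers have size at most $1$;
- for each edge $(i,j)$, $\theta_{ij}(x)\ge\Theta(x_i)$ and transfers have size $1\wedge x_i$.

In [8], transfers are carried by the edges and their sizes are specified only there. Our definition also permits bounded transfers between other pairs, and does not require $\Theta$ to be subadditive.

**Theorem 4.** *A unitary model satisfying (2) has property (E).*

Theorem 5 of [8] assumes either (2) with the sinks in place of $K$, or (2) on a strongly connected graph. Each alternative implies (2).

## 4. Stability criteria

### 4.1. Criterion for boundedness

**(B)** *There are $T,r>0$ such that $\mathbb E_x|X(T)|\le|x|-1$ whenever $|x|>r$.*

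**Proposition 5.** *Multiplicative and unitary models satisfying (2) have property (B).*

### 4.2. Criterion for petiteness

A set is *petite* if $\int P_t(x,\cdot)\,a(dt)\ge\nu$ for all $x$ in it, for some probability $a$ and some nonzero measure $\nu$. We obtain this with a deterministic time.

**(P)** *For every $R$ there are $t>0$ and a nonzero measure $\nu$ such that $P_t(x,\cdot)\ge\nu$ whenever $|x|\le R$.*

The same bound then holds at each later time $t+s$, with the measure $\nu P_s$.

**Proposition 6.** *Multiplicative and unitary models have property (P).*

### 4.3. Criteria for ergodicity

**Proposition 7.** *For the model of Section 2, (B) and (P) imply (E).*

Theorems 2 and 4 follow from these three propositions.

We do not need the general criteria of [8, Theorems 6 and 9], but the same approach gives a short proof of their corrected form. Recall that $X$ is *bounded in probability on average* if, for each $x$, the measures $t^{-1}\int_0^tP_s(x,\cdot)\,ds$, $t\ge1$, are tight. It has an *irreducible skeleton* if there are $\Delta>0$ and a nonzero measure $\psi$ such that $\psi(A)>0$ implies $\sum_{k\ge1}P_{k\Delta}(x,A)>0$ for all $x$.

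**Theorem 8.** *In the model of Section 2, put $M=\sup\sum_i\phi_i$. Let $S'\subset S$ be Borel sets and let $c,\delta,\varepsilon,T_1,T_2,R>0$. Suppose that $\sum_i\phi_i\le-c$ on $S$ and that, for $|x|\ge R$,*
$$
\begin{aligned}
\mathbb P_x(X\text{ visits }S'\text{ during }[0,T_1])&\ge\delta&&\text{if }x\notin S,\\
\mathbb P_x(X\text{ stays in }S\text{ during }[0,T_2])&\ge\varepsilon&&\text{if }x\in S'.
\end{aligned}
$$
*Suppose also that*
$$
\varepsilon T_2c>MT_1/\delta. \tag{3}
$$
*Then (B) holds and $X$ is bounded in probability on average. If moreover compact sets are petite and $X$ has an irreducible skeleton, then (E) holds.*

In [8] the right side of (3) is multiplied by $1-\varepsilon$. With that factor both conclusions fail (Appendix A).

## Conclusion

The two classes are stable for the same reason: a patch fed by a much larger one is seldom small. With multiplicative transfers, a patch takes a long time to fall from a high level. With unitary transfers, it is refilled very quickly. We make no attempt to optimize the convergence rate, or to find the exact stability threshold when sources outside $K$ have non-constant growth.

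## 5. Proofs

A linear change of time preserves all hypotheses and conclusions, so we assume $\sum_i\sup|\phi_i|\le1$. Then (1) gives
$$
\big|\,|X(t)|-|x|\,\big|\le t. \tag{4}
$$
In the multiplicative case, fix $\beta\in(0,1/2)$ such that $\mathbb P(\beta\le W_{ij}\le1-\beta)\ge\beta$ for every edge. In the unitary case, put $\underline\theta=\Theta(0)$.

### 5.1. Boundedness

**Lemma 9.** *In a multiplicative or unitary model, for all $R,\varepsilon>0$ there are $L\ge R$ and $C$ such that, for every edge $(i,j)$ and all $x,t$,*
$$
\int_0^t\mathbb P_x\big(X_i(s)>L,\ X_j(s)\le R\big)\,ds\le\varepsilon t+C.
$$

*Proof.* Take $p>0$ with $p\log(R+2)\le1/2$, and put
$$
f(y)=\big(1-p\log(1+y)\big)_+.
$$
This function is nonincreasing and $p$-Lipschitz, with values in $[0,1]$. It is at least $1/2$ on $[0,R+1]$ and vanishes on $[e^{1/p},\infty)$.

Arrivals at $j$ never increase $f(X_j)$. Suppose that the flow and the departures from $j$ increase it at mean rate at most $A$. Suppose also that, when $X_i>L$ and $X_j\le R$, arrivals from $i$ decrease it at mean rate at least $B$. Compensating the jumps gives
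$$
-1\le\mathbb E_xf(X_j(t))-f(x_j)\le At-B\int_0^t\mathbb P_x\big(X_i(s)>L,\ X_j(s)\le R\big)\,ds.
$$
It is therefore enough to arrange $A/B\le\varepsilon$.

*Multiplicative case.* We have $f(wy)-f(y)\le1\wedge p\log(1/w)$ for $0<w\le1$. Take $L=e^{1/p}/\beta$. When $X_i>L$, an arrival from $i$ with factor at most $1-\beta$ sends $f(X_j)$ to zero. So we may take
$$
A=p+\overline\theta\sum_{k\ne l}\mathbb E\big[1\wedge p\log(1/W_{kl})\big],\qquad B=\underline\theta\beta/2.
$$
As $p\to0$, $B$ is fixed and $A\to0$ by dominated convergence.

*Unitary case.* Fix $p$ and let $L\ge R\vee1$. A departure increases $f(X_j)$ by at most $p$, and only if $X_j\le e^{1/p}+1$. For $y\le R$ we have $f(y)-f(y+1)\ge p/(R+2)$. So we may take
$$
A=p+pn\alpha\,\Theta(e^{1/p}+1),\qquad B=\frac{p\,\Theta(L)}{R+2}.
$$
As $L\to\infty$, $A$ is fixed and $B\to\infty$. $\square$

**Proof of Proposition 5.** By (2), there are $c,R_0>0$ such that $\sum_i\phi_i\le-c$ on
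$$
S=\{y:\ y_j>R_0\text{ for all }j\in K\}.
$$
Put $\varepsilon=c/(2(1+c)n^3)$. For $0\le k<n$, let $R_{k+1}$ be the level $L$ given by Lemma 9 for $R_k$ and $\varepsilon$. Let $C$ be the largest of the resulting constants.

Suppose that $y\notin S$ and $|y|>nR_n$. Choose $i_0\in K$ with $y_{i_0}\le R_0$, and a path $i_\ell\to\dots\to i_0$, with $\ell<n$, from a most populated patch. Since $y_{i_\ell}>R_n\ge R_\ell$, some $k<\ell$ satisfies
$$
y_{i_{k+1}}>R_{k+1},\qquad y_{i_k}\le R_k.
$$
There are at most $n^3$ choices of an edge and an index $k$.

Now let $|x|>nR_n+T$. By (4), $|X|>nR_n$ throughout $[0,T]$. By Lemma 9, the mean time spent outside $S$ during this interval is at most $n^3(\varepsilon T+C)$. Hence (1) gives
$$
\mathbb E_x|X(T)|-|x|\le-cT+(1+c)n^3(\varepsilon T+C)=-\frac{cT}2+(1+c)n^3C.
$$
This is at most $-1$ for $T$ large. $\square$

### 5.2. Petiteness

We will *prescribe* the transfers in a time interval $[0,t]$, in the following sense. Fix a sequence of $k\ge0$ edges and a bound $L$ on $|x|$. Consider the event that the transfers in $[0,t]$ are exactly those of the sequence, in order. On this event their times, and their factors in the multiplicative case, have joint density at least
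$$
\underline\theta^{\,k}e^{-\Lambda t}. \tag{5}
$$
Here $\Lambda$ bounds the total jump rate on $\{|y|\le L+t\}$. The reference measure is Lebesgue measure on $\{0<t_1<\dots<t_k<t\}$ times the laws of the factors. Indeed, the density is the product of the $k$ rates at the jump times and of $\exp(-\int_0^t\sum_{i\ne j}\theta_{ij}(X(s))\,ds)$. The bound (5) is uniform over $|x|\le L$.

**Proof of Proposition 6.** Fix $R$.

*Step 1: filling the non-sinks.* In the multiplicative case we claim that, for some $a>0$,
$$
\inf_{|x|\le R}\mathbb P_x\big(X_i(2)\ge a\text{ for every non-sink }i\big)>0. \tag{6}
$$
In the unitary case we take $a=0$, and (6) is trivial.

Let $a_0\in(0,1]$ be a lower bound on $[0,1]$ for the growth functions of the sources. Prescribe no transfer before time $1$, so that each source then holds at least $a_0$. Concatenate paths from sources to all neutral patches into a list of $N$ edges, and put $a=\beta^Na_0/2$. Prescribe these transfers during $(1,1+a)$, with factors in $[\beta,1-\beta]$, and no others until time $2$.

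Each transfer leaves both of its endpoints with at least a fraction $\beta$ of what its origin held. By induction, at time $1+s$ and after $l$ transfers, each source and each patch visited so far holds at least $\beta^la_0-s$. Thus all non-sinks hold at least $a$ at time $1+a$, and hence at time $2$. Now (5) gives (6).

*Step 2: resetting one patch.* Let $i$ be a non-sink, $(i,j)$ an edge, and $L>a$. We claim that there is a nonzero measure $\nu_i$ on $\mathbb R_+$ such that
$$
\mathbb P_x\big(X_i(1)\in\cdot\,,\ \text{all transfers in }[0,1]\text{ use }(i,j)\big)\ge\nu_i
\quad\text{if }|x|\le L,\ x_i\ge a. \tag{7}
$$

*Unitary case.* Prescribe $k=\lceil L\rceil+1$ transfers along $(i,j)$. Including its growth, patch $i$ has at most $L+1$ to give, so one of these transfers empties it. From then on it holds at most $1$, so every later transfer empties it too. Therefore $X_i(1)=\Phi_i(0,1-t_k)$, whatever $x$ is, and (5) gives (7).

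*Multiplicative case.* Let the law of $W_{ij}$ dominate $\kappa$ times Lebesgue measure on $[u,v]$. Consecutive intervals $(u^k,v^k)$ overlap for large $k$, so their union over $k\ge1$ contains $(0,z/a]$ for some $z>0$. Fix $h\in(0,1/2)$ so small that
$$
J=[u(z+3h),\ v(z-h)]
$$
has positive length.

For each $y\in[a,L]$ there are $k\ge1$ and $w\in(u,v)$ with $yw^k=z$. By continuity, there are neighbourhoods $O$ of $y$ and $I\subset(u,v)$ of $w$ such that
$$
|x_iw_1\cdots w_k-z|\le h\qquad(x_i\in O,\ w_1,\dots,w_k\in I).
$$
For $x_i\in O$, prescribe $k$ transfers along $(i,j)$ during $(0,h)$ with factors in $I$. Prescribe one more at a time $\tau\in(h,2h)$, and no others until time $1$. Growth before $\tau$ contributes between $0$ and $2h$, so
$$
z-h\le X_i(\tau-)\le z+3h.
$$
Multiplying any number in this range by the last factor gives a law that dominates $\kappa/(z+3h)$ times Lebesgue measure on $J$. By (5), the law of $(\tau,X_i(\tau))$ on our event therefore dominates $c_O$ times Lebesgue measure on $(h,2h)\times J$, for some $c_O>0$.

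Finitely many sets $O$ cover $[a,L]$, so one constant serves for all $x$. The image of this common lower bound under $(\tau,y)\mapsto\Phi_i(y,1-\tau)$ is the required $\nu_i$.

*Step 3: resetting all patches.* Number the patches in order of nonincreasing distance to the set of sinks, so that the non-sinks are $1,\dots,m$. Each $i\le m$ has an edge $(i,j)$ with $j>i$. Put $L=R+2+m$.

After Step 1, apply Step 2 to patches $1,\dots,m$ in turn, using these edges during $m$ successive unit intervals. The total population stays at most $L$. Before its turn a patch loses nothing, so it still holds at least $a$ and (7) applies. Let $Z_i$ be the population of patch $i$ at the end of its turn. By the Markov property, the law of $(Z_1,\dots,Z_m)$ on this event dominates a fixed positive multiple of $\nu_1\otimes\dots\otimes\nu_m$.

Finally, prescribe no transfer for a time $s$ long enough to empty any sink holding at most $L$. No patch $i\le m$ takes part in a transfer after its turn, so
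$$
X(2+m+s)=\big(\Phi_1(Z_1,m-1+s),\ \dots,\ \Phi_m(Z_m,s),\ 0,\dots,0\big).
$$
This is a fixed function of $(Z_1,\dots,Z_m)$, which proves (P). $\square$

### 5.3. Ergodicity

We use Harris' theorem in the following form, for which Hairer and Mattingly give a short elementary proof [5, Theorems 1.2 and 3.2].

> Let $Q$ be a Markov kernel and $F\ge1$ a finite measurable function with $QF\le\gamma F+b$, where $0<\gamma<1$. Suppose that $Q(x,\cdot)\ge\nu$ on $\{F\le H\}$, for a nonzero measure $\nu$ and some $H>2b/(1-\gamma)$. Then $Q$ has a unique invariant probability $\pi$, and $\pi(F)<\infty$. Moreover, there are $C$ and $\rho\in(0,1)$ such that $|Q^lg-\pi(g)|\le C\rho^lF$ for all $l\ge0$ and $|g|\le F$.

**Proof of Proposition 7.** Let $D=|X(T)|-|x|$. By (4), $|D|\le T$, so (B) forces $T\ge1$. Put $\eta=1/(2T^2)$ and $F(x)=e^{\eta|x|}$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$
\mathbb E_xe^{\eta D}\le1-\eta+\eta^2T^2=1-\eta/2=:\gamma\qquad(|x|>r).
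$$
Thus $P_TF\le\gamma F+e^{\eta(r+T)}$ everywhere. With $b=e^{\eta(r+T)}/(1-\gamma)$, iteration and (4) give
$$
P_{kT}F\le\gamma F+b\quad(k\ge1),\qquad P_sF\le e^{\eta s}F\quad(s\ge0). \tag{8}
$$

The level sets of $F$ are bounded. By (P), Harris' theorem applies to $Q=P_{kT}$ for some large $k$. Each $\pi P_s$ is $Q$-invariant, and so equals $\pi$. Write $t=lkT+s$ with $0\le s<kT$. If $|g|\le F$, then $|P_sg|\le e^{\eta kT}F$, whence
$$
|P_tg-\pi(g)|=|Q^lP_sg-\pi(P_sg)|\le Ce^{\eta kT}\rho^lF.
$$
This is the estimate in (E).

For Harris recurrence, let $\pi(A)>0$, and let $h(x)$ be the probability under $\mathbb P_x$ of spending infinite time in $A$. Then $h=P_th\to\pi(h)$, so $h$ is constant. By the Markov property and Lévy's zero–one law, this constant is $0$ or $1$. If it were $0$, bounded convergence would give $t^{-1}\int_0^tP_s(x,A)\,ds\to0$, whereas the limit is $\pi(A)$. $\square$

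This completes the proof of Theorems 2 and 4.

### 5.4. The general criterion

Two further standard results are used in this subsection only.

- *Optional section* [4, Chapter IV]. Under the usual conditions, if the projection of an optional set on the sample space has probability $p$, then for each $p'<p$ the set contains the graph of a stopping time that is finite with probability at least $p'$.
- *Meyn and Tweedie* [7, Theorems 3.2(ii) and 4.1(i), Proposition 6.1]. A non-explosive Borel right process on $\mathbb R_+^n$ that is bounded in probability on average, and whose compact sets are petite, is positive Harris recurrent. If it also has an irreducible skeleton, then for each petite set there is a nonzero measure $\nu$ with $P_t(x,\cdot)\ge\nu$ on that set for all large $t$.

**Proof of Theorem 8.** Choose $0<\delta'<\delta$ for which (3) still holds. Put $q=\delta'\varepsilon T_2/T_1$, so that $cq>M$. Note that $M\ge0$ by (1). Fix $t>0$ and $|x|\ge R+t+T_1$, so that $|X|\ge R$ on $[0,t+T_1]$. Let $A$ be the mean time spent outside $S$ during $[0,t]$.

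Take $u\in[0,T_1)$ and let $s$ range over the grid $(u+T_1\mathbb Z)\cap[0,t]$. By the Markov property and optional section, there is a stopping time $\tau_s$ that is finite with probability at least $\delta'\,\mathbb P_x(X(s)\notin S)$ and satisfies, when finite,
$$
X(s)\notin S,\qquad\tau_s\in[s,s+T_1],\qquad X(\tau_s)\in S'.
$$
Call $s$ *successful* if $\tau_s<\infty$ and $X$ stays in $S$ on $[\tau_s,\tau_s+T_2]$. By the strong Markov property, this has probability at least $\delta'\varepsilon\,\mathbb P_x(X(s)\notin S)$.

The intervals of successful grid points are disjoint. Indeed, if $s<s'$ are successful, then $\tau_s\le s'$ and $X(s')\notin S$, which forces $\tau_s+T_2<s'\le\tau_{s'}$. These intervals lie in $[0,t+T_1+T_2]$. Comparing their total length with the time spent in $S$ gives
$$
\delta'\varepsilon T_2\sum_s\mathbb P_x(X(s)\notin S)\le t-A+T_1+T_2.
$$
Averaging over $u$ turns the left side into $qA$. Hence $A\le(t+T_1+T_2)/(1+q)$, and by (1)
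$$
\mathbb E_x|X(t)|-|x|\le-ct+(c+M)A\le\frac{(M-cq)t+(c+M)(T_1+T_2)}{1+q}.
$$
Taking $t$ large proves (B).

The bounds (8) used only (B). They give $\sup_tP_tF(x)<\infty$, so $X$ is bounded in probability on average. Under the additional hypotheses, the result of Meyn and Tweedie gives (P), and Proposition 7 gives (E). $\square$

## Appendix A: Counterexamples to the printed statements

Time is not normalized here. In each example $\mathbb E_0|X(t)|\to\infty$, which excludes ergodicity with weight $e^{\eta\sqrt{|x|}}$.

**Example 1 (graphs that are not strongly connected).** Let $\mathcal G$ be any such graph satisfying Assumption 2. No edge leaves $K$. Some source, say patch $1$, therefore lies outside $K$, since otherwise $K$ would contain every patch.

Take rate $1$ on edges, rate $0$ elsewhere, and uniform factors. Let $\phi_j(y)=-\mathbf 1_{y>0}$ for sinks, and $\phi_i=1/(2n)$ for sources other than $1$. Let $\phi_1$ equal $2n$ on $[0,\ell]$ and $1/(2n)$ on $[\ell+1,\infty)$, and be affine in between. All hypotheses of [8, Theorem 2] hold.

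The row vector $m(t)=(\mathbb E_0X_i(t))_{i\notin K}$ satisfies
$$
m(t)=\int_0^t\big(\mathbb E_0\phi_i(X_i(s))\big)_{i\notin K}\ e^{(t-s)G}\,ds,
$$
where $G$ generates the walk that crosses each edge at rate $1/2$ and is killed on entering $K$. The matrix $e^{tG}$ decays exponentially and $|\phi_i|\le2n$. Thus $\mathbb E_0X_1(t)\le B$ for a constant $B$ independent of $t$ and $\ell$.

Choose $\ell=2B$. Then $\mathbb P_0(X_1(t)\le\ell)\ge1/2$, so patch $1$ has mean growth rate at least $n$. The sinks remove at most $n-1$ per unit time. Hence $\mathbb E_0|X(t)|\ge t$.

**Example 2 (transfers of a whole patch).** Take two patches with $\phi_1=1$, $\phi_2(y)=-\frac54\mathbf 1_{y>0}$ and $\theta_{12}=\theta_{21}=1$. Let $W_{12}$ be uniform. Let $W_{21}$ be zero with probability $1/2$ and uniform otherwise. The graph is strongly connected, and the printed hypotheses of [8, Theorem 2] hold.

The sink is emptied by a transfer at rate $1/2$, and then stays empty until the next arrival, which comes at rate $1$. Under $\mathbb P_0$ it is therefore empty with probability at least $1/3$ at every time. By (1), $\mathbb E_0|X(t)|\ge(1-\frac54\cdot\frac23)t=t/6$.

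**Example 3 (the factor $1-\varepsilon$).** Take $\phi_1=1$ and $\phi_2(y)=-2\cdot\mathbf 1_{y>0}$. The only transfers go from $1$ to $2$, at rate $1/2$ and with size $1\wedge x_1$. Then $X_1(t)\ge t-N(t)$ for a Poisson process $N$ of rate $1/2$, so $X_1(t)\to\infty$ almost surely.

Nevertheless, the hypotheses preceding (3) hold with
$$
S=\{x_2>0\},\quad S'=\{x_2\ge1\},\quad c=R=T_1=\varepsilon=1,\quad T_2=\tfrac14,\quad\delta=1-e^{-1/2}.
$$
With the extra factor $1-\varepsilon$, inequality (3) reads $1/4>0$.

Property (P) also holds, since its proof for unit transfers only needs rates that are locally bounded, and bounded below on edges. Finally, suppose that $|x|\ge4$ and that two transfers occur before time $1/4$. One of $x_1,x_2$ is at least $2$, so the sink is nonempty on $(1/4,1)$ and $|X(1)|\le|x|-1/2$. The skeleton $P_1$ can thus reach $\{|x|\le4\}$ from every state, and by (P) it is irreducible. All hypotheses of [8, Theorems 6 and 9] are satisfied, and both conclusions fail.
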